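\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Algebraic closure in strongly minimal fields]{Algebraic closure does not determine a strongly minimal field}
\author{Claude}
\date{Autonomous unpublished manuscript}

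\begin{document}

\begin{abstract}
In every characteristic we construct a strongly minimal expansion $M$ of an algebraically closed field that has continuum many pairwise non-interdefinable strongly minimal expansions, all with the same algebraic closure operator as $M$. This answers negatively a question of Alouf, Fornasiero and Kaplan, and shows that Hrushovski's rigidity theorem for pure algebraically closed fields does not extend to strongly minimal fields. In one of these expansions Morley degree is not definable, and it remains undefinable in every further strongly minimal expansion.

Both results come from an extension theorem for colorings of a collapsed Hrushovski construction.
\end{abstract}

\maketitle

\section{Introduction}

An expansion can enrich a strongly minimal structure in two ways. It can create new algebraic dependencies, or it can leave all dimensions as they were and cut the old definable sets into smaller pieces. Hrushovski's fusion \cite{Hru92} gives strongly minimal expansions of algebraically closed fields of the first kind. In the same paper he proved that there are none of the second kind:

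\begin{fact}[{\cite[Theorem 1]{Hru92}}]\label{fact:hrushovski}
Let $N$ be a strongly minimal $0$-expansion of a pure algebraically closed field $M$. If $\acl_N$ and $\acl_M$ agree on all sets containing $\acl_N(\emptyset)$, then $M$ and $N$ are interdefinable.
\end{fact}

This was recently used in \cite{FKM26} to show that a stable algebraically bounded field is a pure algebraically closed field, up to constants. While studying stable reducts of Presburger arithmetic, Alouf, Fornasiero and Kaplan found a counterpart for groups, in which $M$ may carry additional structure:

\begin{fact}[{\cite[Theorem 1.3]{AFK24}}]\label{fact:afk}
Suppose that $M$ is weakly minimal, 1-based, and expands an abelian group $G$ with $G/nG$ finite for all $n\ge1$. An $\omega$-saturated $0$-expansion of $M$ with the same unary definable sets and the same algebraic closure operator is interdefinable with $M$.
\end{fact}

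They asked whether the same holds for every weakly minimal $M$ that expands a field \cite[Question 4.7]{AFK24}, and noted that this seemed open even for strongly minimal $M$. Our first main theorem shows that it does not. Let $\Bbbk$ be the algebraic closure of a prime field, of any characteristic.

\begin{thm}\label{thm:main}
There are an algebraically closed field $K\supseteq\Bbbk$, a set $\Gamma\subseteq K^3$ and sets $R_s\subseteq K^2$, for $s\in\Bbbk$, with the following properties. Let $M$ be $(K,+,\cdot,\Gamma)$ with constants for $\Bbbk$, and for $S\subseteq\Bbbk$ let $N_S:=(M,(R_s)_{s\in S})$. Then:
\begin{enumerate}
\item $N_S$ is $\omega$-saturated and strongly minimal. In particular it has the same unary definable sets as $M$.
\item $\acl_{N_S}(A)=\acl_M(A)$ for all $A\subseteq K$.
\item $R_s$ is definable in $N_S$ if and only if $s\in S$.
\end{enumerate}
\end{thm}

Thus the power set of $\omega$ embeds into the strongly minimal expansions of $M$ that preserve $\acl$. In characteristic $0$ the group $(K,+)$ is divisible, so the theorem also shows that 1-basedness cannot be dropped from Fact~\ref{fact:afk}.

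The second main theorem concerns the definable multiplicity property (DMP), which says that Morley degree is definable in families. It holds in pure algebraically closed fields, and it is the hypothesis of the fusion theorem. Hrushovski \cite{Hru92} gave a locally modular strongly minimal set without the DMP. Hasson and Hrushovski \cite{HH07} constructed one that is not a finite cover of a set with the DMP, and Hasson \cite{Has07} constructed an almost strongly minimal set that lacks the DMP in all rank-preserving expansions. We know of no earlier example that is a strongly minimal field.

\begin{thm}\label{thm:dmp}
The structures in Theorem~\ref{thm:main} can be chosen so that:
\begin{enumerate}
\item $N_S$ does not have the DMP when $S$ is infinite.
\item No strongly minimal expansion of a model of $\operatorname{Th}(N_\Bbbk)$ has the DMP.
\end{enumerate}
\end{thm}

The structure $M$ is a collapsed amalgam in the style of \cite{Hru92,Hru93,Poi99,BH00}. The set $\Gamma$ is a generic surface, and we prescribe the number of solutions in $\Gamma$ of each system of equations that is expected to have finitely many. The expansion $N_S$ colors the points of the curves $\Gamma_s=\{(x,y):(s,x,y)\in\Gamma\}$, for $s\in S$, red and blue. To keep $N_S$ strongly minimal we must also prescribe how many solutions have each color pattern.

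The difficulty is that $M$ can count. A solution of a large system may contain many solutions of a small one. Some patterns are then impossible, and which ones depends on the colors of the parameters. If each pattern had a fixed bound, the total number of solutions could reveal these colors to $M$. We therefore fix the total, and share it among the patterns that remain possible.

For this to work some pattern must always remain possible. This is the key step, Proposition~\ref{prop:rule}: a valid coloring of a self-sufficient set extends to any finite valid uncolored extension of it. The extension is produced at random, and its law on any set of curves $\Gamma_s$ depends only on the given colors on those curves. This is what lets us color infinitely many curves independently of one another.

Identifying a reduct of an amalgam by extending structure along strong embeddings is an idea found in work of Evans \cite{Eva05}. Hasson and Mermelstein \cite{HM13,HM17} used it to obtain proper reducts of non-collapsed constructions. Splitting a family of curves at infinitely many special parameters goes back to Hrushovski's example in \cite{Hru92}; compare also \cite{HH07}. Section~\ref{sec:prelim} and the back-and-forth argument in Section~\ref{sec:main} adapt standard arguments about amalgams.

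\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets up the predimension and the varieties whose solutions we count. Section~\ref{sec:colorings} chooses the bounds and proves the extension theorem, in one induction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:dmp} in Section~\ref{sec:dmp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansions and multiplicities}
We use the terminology of \cite{AFK24}. A structure $N$ is an \emph{expansion} of a structure $M$ with the same universe if every set definable in $M$ is definable in $N$, parameters being allowed. It is a \emph{$0$-expansion} if this holds for sets definable without parameters.

\begin{defn}
A strongly minimal theory has the \emph{DMP} if for every formula $\varphi(x,c)$ there is $\vartheta(y)\in\tp(c)$ such that $\varphi(x,c')$ has the same Morley rank and degree as $\varphi(x,c)$ whenever $\vartheta(c')$ holds.
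\end{defn}

The following is a consequence of compactness and the Keisler--Shelah theorem; see \cite[Section 6.1]{CK90}.

\begin{fact}\label{fact:KS}
Let $\mathcal C$ be an elementary class and let $\mathcal D\subseteq\mathcal C$ be closed under isomorphism. If both $\mathcal D$ and $\mathcal C\setminus\mathcal D$ are closed under ultraproducts, then a single sentence defines $\mathcal D$ within $\mathcal C$.
\end{fact}

\subsection{Configurations}
From now on, a \emph{field} is an algebraically closed field containing $\Bbbk$. We write $\gen Z$ for the smallest field containing the coordinates of all members of $Z$, and $\td$ for transcendence degree. An upper bound on $\td(a/b)$ is always implied by a quantifier-free ring formula true of $(a,b)$.

The \emph{height} of a triple of field elements is its first coordinate. For a finite set $X$ of triples and a set of parameters $Z$, let
\[
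\delta(X/Z):=\td(X/Z)-|X| .
\]
This is submodular in $X$. For disjoint $X,Y$ and a finite tuple $b$ we have
\begin{gather*}
\delta(X\cup Y/Z)=\delta(X/Z)+\delta(Y/ZX),\\
\delta(X/Z)-\td(b/Z)\le\delta(X/Zb)\le\delta(X/Z).
\end{gather*}

\begin{defn}
A \emph{configuration} is a field $A$ together with:
\begin{enumerate}
\item a set $\Gamma_A\subseteq A^3$ of \emph{points}, with $\delta(X/\emptyset)\ge0$ for all finite $X\subseteq\Gamma_A$;
\item a \emph{marking} $\tau\colon A\to\N\cup\{\infty\}$, where $s$ is called \emph{marked} if $\tau(s)>0$;
\item a \emph{coloring}, which makes each point of marked height red or blue.
\end{enumerate}
A configuration is \emph{blank} if nothing is marked. For $H\subseteq A$, the \emph{erasure} $A|H$ is obtained by setting $\tau$ to $0$ outside $H$ and forgetting the colors of the points whose height is outside $H$.
\end{defn}

Configurations form an elementary class, in the ring language with predicates for $\Gamma$, for the red points, and for the sets $\{\tau\ge k\}$. A subfield of a configuration carries the induced structure.

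\begin{defn}
Let $A\subseteq B$ be configurations and $0\le\eta<1$. We write $A\le_\eta B$ if $\delta(X/A)\ge-\eta|X|$ for all finite $X\subseteq\Gamma_B\setminus\Gamma_A$. For $\eta=0$ we write $A\le B$ and say that $A$ is \emph{strong} in $B$.
\end{defn}

The relation $\le$ is transitive, and each member of a strong chain is strong in the union. The field $\Bbbk$ has no points and is strong in every configuration.

\begin{obs}\label{obs:eta}
\begin{enumerate}
\item A nonprincipal ultraproduct of pairs $A_k\le_{1/k}B_k$, $k\ge2$, is a strong pair.
\item Let $F\subseteq B$, $P\subseteq\Gamma_F$ and $0<\eta<1$. Suppose that $X$ minimizes $\delta(X/F)+\eta|X|$ among the finite subsets of $\Gamma_B\setminus P$ containing a given set. Then $\gen{FX}\le_\eta B$, and its set of points is $P\cup X$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) An inequality $\delta(X/A)\le-1$ in the ultraproduct is implied by a formula, so it holds in almost all factors. This is impossible for $k>|X|$.

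(2) By minimality, $\delta(Y/FX)\ge-\eta|Y|$ for every finite set $Y$ of points outside $P\cup X$. Singletons $Y$ show that no such point lies in $\gen{FX}$.
\end{proof}

A finite set $X$ of triples is \emph{intrinsic} over a finite tuple $b$ if $\delta(X/b)<\delta(Y/b)$ for all $Y\subsetneq X$. Equivalently, $\td(X/bY)<|X\setminus Y|$ for all such $Y$.

\begin{lem}\label{lem:closure}
Let $b$ be a finite tuple in a configuration $B$. There is a largest subset $C(b)\subseteq\Gamma_B$ that is intrinsic over $b$. The field $\gen{bC(b)}$ is strong in $B$, its set of points is $C(b)$, and it is contained in every $A\le B$ containing $b$.
\end{lem}

\begin{proof}
The function $\delta(\cdot/b)$ is at least $-\td(b)$ on finite subsets of $\Gamma_B$. Let $C$ be a minimizer of least size; it is intrinsic. If $X\subseteq\Gamma_B$ is intrinsic, submodularity gives $\delta(X\cap C/b)\le\delta(X/b)$, so $X\subseteq C$. Minimality gives $\delta(Y/bC)\ge0$ for every finite set $Y$ of points outside $C$, so $\gen{bC}$ is strong and has no other points. Finally, if $b\in A\le B$ and $C\not\subseteq\Gamma_A$, then $\delta(C\setminus\Gamma_A/A)\le\delta(C/b)-\delta(C\cap\Gamma_A/b)<0$, which is impossible.
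\end{proof}

An \emph{intrinsic formula} is a quantifier-free ring formula $\iota(y,z)$ which implies that $z$ is a tuple of distinct triples forming an intrinsic set over $y$. A \emph{witness} for $\iota$ over $b$ is a tuple $z$ of points with $\iota(b,z)$. The set $C(b)$ is enumerated by a witness for some intrinsic formula, and all witnesses over $b$ are contained in $C(b)$. By compactness, the number of witnesses is bounded in terms of $\iota$ alone.

\subsection{Primitive varieties}
When we use set notation for a tuple of distinct triples, we mean its set of entries.

\begin{defn}
An irreducible closed subvariety $V$ of $(\mathbb A^3)^n$, defined over a field $A$, is \emph{primitive} of \emph{arity} $n\ge1$ if a generic element $e$ of $V$ over $A$ has distinct entries, $\delta(e/A)=0$, and $\delta(X/A)>0$ for every nonempty $X\subsetneq e$.

Let $V^\circ$ be the set of $e\in V$ with distinct entries such that, for each nonempty $I\subsetneq\{1,\dots,n\}$, the set of elements of $V$ agreeing with $e$ on $I$ has dimension less than $n-|I|$. A \emph{solution} of $V$ in a configuration is an element of $V^\circ$ whose entries are points.
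\end{defn}

Generic elements of $V$ lie in $V^\circ$. The primitive varieties of arity one are just the irreducible curves, and for these $V^\circ=V$. The group $\Sym(n)$ acts on primitive varieties of arity $n$ by permuting the factors, and $(\sigma V)^\circ=\sigma V^\circ$. We call $\sigma V$ a \emph{permutation} of $V$.

Enumerate all pairs of positive integers as $(n_\ell,D_\ell)_{\ell\ge1}$, with $n_\ell\le\ell$. A primitive variety has \emph{level} $\ell$ if it has arity $n_\ell$ and degree $D_\ell$. Since dimension, degree and irreducibility are definable in algebraically closed fields, the varieties of level $\ell$ and the sets $V^\circ$ form definable families. We identify $V$ with its canonical parameter in this family. So $V\in A$ means that $V$ is defined over $A$, and $\gen{\sigma V}=\gen V$.

The definition of $V^\circ$ gives the following. If $e\in V^\circ$, $V\in\gen Z$, and $Y$ is a set of triples from $\gen Z$, then
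\begin{equation}\label{eq:sol}
\delta(e\setminus Y/Z)\le0,\quad\text{with strict inequality if }\emptyset\ne e\cap Y\ne e .
\end{equation}

\begin{lem}\label{lem:generic}
Let $A\le_\eta B$ with $2n\eta<1$. Let $e,e'$ be solutions in $B$ of primitive varieties $V,V'\in A$ of arity $n$, neither of them contained in $\Gamma_A$. Then:
\begin{enumerate}
\item $e$ is disjoint from $\Gamma_A$ and generic in $V$ over $A$.
\item $e$ and $e'$ are disjoint or have the same entries.
\item If $A\le B$, then $\gen{Ae}\le B$, and its set of points is $\Gamma_A\cup e$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\delta$ is integer-valued, $\delta(X/A)\ge0$ for all $X\subseteq\Gamma_B\setminus\Gamma_A$ of size at most $2n$. So (1) and (2) follow from \eqref{eq:sol}. For (3), if $X$ is a finite set of points outside $\Gamma_A\cup e$, then $\delta(X/Ae)=\delta(X\cup e/A)\ge0$.
\end{proof}

\begin{lem}\label{lem:bounds}
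For every $\ell$ there is an integer $m=m_\ell$ such that the following hold for every configuration $B$ and every $V\in B$ of level $\ell$, where $n=n_\ell$.
\begin{enumerate}
\item Among any $r$ solutions of $V$, at least $(r-m)/n!$ are pairwise disjoint.
\item If a set $Z$ contains more than $m$ solutions of $V$, then $V\in\gen Z$.
\item If $A\le B$ and $V\notin A$, then at most $m$ solutions of $V$ meet $\Gamma_A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d\ge1$ bound $\td(V)$ at level $\ell$. Choose a finite $X\subseteq\Gamma_B$ minimizing $\delta(X/V)+|X|/(2n+1)$. Then $|X|\le(2n+1)d$. By Observation~\ref{obs:eta}(2) and Lemma~\ref{lem:generic}, two solutions not contained in $X$ are disjoint or have the same entries. So (1) holds with $m_0:=((2n+1)d)^n$ in place of $m$. Put $m:=m_0+3d\cdot n!$. Then any set of more than $m$ solutions contains more than $3d$ pairwise disjoint ones.

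For (2), we show that $V\in\gen{e_1\dots e_{2d}}$ for any pairwise disjoint solutions $e_1,\dots,e_{2d}$. The numbers $\delta(e_i/Ve_{<i})$ are nonpositive and their sum is at least $-d$. So $e_i$ is generic in $V$ over $\gen{Ve_{<i}}$ for at least $d$ indices $i$. For such an $i$, either $V\in\gen{e_{<i}}$ or $\td(V/e_{\le i})<\td(V/e_{<i})$. Indeed, if $e_i$ is independent from $V$ over $e_{<i}$, then its locus $V$ is defined over $\gen{e_{<i}}$. As $\td(V)\le d$, the claim follows.

If (3) fails, more than $3d$ pairwise disjoint solutions meet $\Gamma_A$, and fewer than $2d$ of them are contained in $\Gamma_A$. Let $Y$ consist of the entries outside $\Gamma_A$ of the others. By \eqref{eq:sol}, $\delta(Y/AV)<-d$. Hence $\delta(Y/A)<0$, a contradiction.
\end{proof}

\begin{defn}
Let $V\in A$ be primitive. If the height of the $i$-th entry is constant on $V$, we call its value a \emph{constant height} of $V$. A \emph{pattern} for $V$ assigns a color to each index $i$ for which this height is constant and marked. Every solution of $V$ has a pattern. In a blank configuration the only pattern is the empty one.

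Given a pattern $\eps$, take $e$ generic in $V$ over $A$. We let $A[V,\eps]$ be the configuration on $\gen{Ae}$ with points $\Gamma_A\cup e$ and no new marked elements, in which $e$ has pattern $\eps$.
\end{defn}

The nonconstant heights of $e$ lie outside $A$, so this determines the coloring. Primitivity shows that $A[V,\eps]$ is a configuration and that $A\le A[V,\eps]$.

\begin{obs}\label{obs:ext}
\begin{enumerate}
\item If $V'\in A$ is primitive, its solutions in $A[V,\eps]$ that are not contained in $\Gamma_A$ are the tuples $\sigma e$ with $\sigma V=V'$.
\item If $A\le B$ and $e$ is taken generic over $B$, then $A[V,\eps]\le B[V,\eps]$.
\end{enumerate}
\end{obs}

\begin{proof}
By Lemma~\ref{lem:generic}, a solution $e'$ as in (1) is contained in $e$ and generic over $A$. So $\delta(e'/A)=0$, and $e'$ enumerates $e$. Part (2) holds because $B$ and $e$ are algebraically independent over $A$.
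\end{proof}

\section{Extending colorings}\label{sec:colorings}

In this section we construct classes $\cK_0\supseteq\cK_1\supseteq\cdots$. The class $\cK_0$ consists of all configurations, and $\cK_\ell$ will bound the number of solutions of each variety of level at most $\ell$.

\begin{defn}
Let $A\subseteq B$ be blank configurations with finitely many points. Given a marking $\tau$ of $A$, extended by $0$ to $B$, call a coloring of $A$ or of $B$ \emph{$\ell$-valid} if the resulting configuration is in $\cK_\ell$.

An \emph{$\ell$-rule} from $A$ to $B$ assigns, to each marking $\tau$ of $A$ and each $\ell$-valid coloring $\chi$ of $A$, a rational-valued probability distribution $\kappa(\tau,\chi)$ on the colorings of $B$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item The support of $\kappa(\tau,\chi)$ is the set of $\ell$-valid colorings of $B$ extending $\chi$.
\item For every $H\subseteq A$, erasing outside $H$ sends $\kappa(\tau,\chi)$ to $\kappa(\tau|H,\chi|H)$.
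\end{enumerate}
\end{defn}

In particular, if there is an $\ell$-rule then every $\ell$-valid coloring of $A$ extends to one of $B$. We maintain the following conditions.

\begin{enumerate}[label=(K\arabic*)]
\item A single sentence defines $\cK_\ell$ within $\cK_0$.
\item $\cK_\ell$ is closed under strong substructures and under erasures.
\item If $A\subseteq B$ and $\Gamma_A=\Gamma_B$, then $A\in\cK_\ell$ if and only if $B\in\cK_\ell$.
\item Let $A\le B\in\cK_\ell$ and let $V\in A$ have level greater than $\ell$. Then $A[V,\eps]\in\cK_\ell$ if and only if $B[V,\eps]\in\cK_\ell$. If $V$ has arity one, both hold.
\item There is $\eta_\ell\in(0,1)$ such that, whenever $B\in\cK_\ell$ is blank with finitely many points and $A\le_{\eta_\ell}B$, there is an $\ell$-rule from $A$ to $B$.
\end{enumerate}

They hold for $\ell=0$. For (K5), color the new points of marked height independently and uniformly.

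For the rest of the section fix $\ell\ge1$ and assume (K1)--(K5) for $\cK^-:=\cK_{\ell-1}$. Write $n=n_\ell$ and $m=m_\ell$. Varieties are primitive of level $\ell$ unless stated otherwise. A relation is \emph{uniformly definable} if one formula without parameters defines it in all members of $\cK^-$. It is \emph{absolute} if, for $A\le B$ in $\cK^-$ and arguments in $A$, it holds in $A$ exactly when it holds in $B$.

\subsection{Good solutions and frequencies}
For $V\in A\in\cK^-$, call a pattern $\eps$ \emph{allowed} if $A[V,\eps]\in\cK^-$.

\begin{lem}\label{lem:allowed}
For each partial map $\eps$ from $\{1,\dots,n\}$ to the two colors, the relation ``$\eps$ is an allowed pattern for $V$'' is absolute and uniformly definable.
\end{lem}

\begin{proof}
Absoluteness is (K4). Being a pattern for $V$ is clearly definable. Let $(A,V)$ be an ultraproduct of pairs $(A_i,V_i)$ for which $\eps$ is a pattern, and let $e_i$ be generic in $V_i$ over $A_i$. The element $e$ represented by the $e_i$ is generic in $V$ over $A$. So the ultraproduct of the $A_i[V_i,\eps]$ contains $A[V,\eps]$ and has the same points. By (K1) and (K3), $\eps$ is allowed for $V$ if and only if it is allowed for almost all $V_i$. Now apply Fact~\ref{fact:KS}.
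\end{proof}

A solution that is far from generic may have a pattern that is not allowed. We exclude such solutions from the count in a way that does not refer to colors.

\begin{lem}\label{lem:good}
There is an absolute notion of a \emph{good} solution of $V$, defined by a formula in the ring language with $\Gamma$ and invariant under $\Sym(n)$, such that in every $A\in\cK^-$:
\begin{enumerate}
\item Every solution not contained in $C(V)$ is good.
\item The pattern of a good solution is allowed.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a solution with pattern $\eps$ that is not contained in $C(V)$, and put $F:=\gen{VC(V)}$. By Lemma~\ref{lem:generic}, $e$ is generic over $F$ and $\gen{Fe}\le A$. The erasure $\gen{Fe}|F$ is $F[V,\eps]$, which therefore lies in $\cK^-$ by (K2). So $\eps$ is allowed in $F$, and hence in $A$.

Thus a solution that is not contained in any witness over $V$, for any intrinsic formula, has an allowed pattern. By Lemma~\ref{lem:allowed} and compactness, finitely many intrinsic formulas suffice for this conclusion. Call $e$ good if it is not contained in a witness for one of these formulas over any permutation of $V$. All such witnesses lie in $C(V)$, which gives (1) and absoluteness.
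\end{proof}

Next we decide what share of the good solutions each pattern will receive.

\begin{lem}\label{lem:freq}
There is a function $\pi(V,\eps)$, defined in every $A\in\cK^-$ and taking values in a fixed finite set of nonnegative rationals, such that:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\pi$ is uniformly definable, absolute, and invariant under $\Sym(n)$.
\item $\pi(V,\eps)>0$ if and only if $\eps$ is allowed. In a blank configuration $\pi$ takes only the values $0$ and $1$.
\item For $H\subseteq A$ and a pattern $\eps'$ for $V$ in $A|H$,
\[
\pi^{A|H}(V,\eps')=\sum_{\eps\supseteq\eps'}\pi^A(V,\eps).
\]
\item If $n=1$ and $V$ has a marked constant height $s$, then $\pi(V,\mathrm{red})$ is $1/2$ when $\tau(s)\ge\ell$, and $1/3$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
If $n=1$, all patterns are allowed by (K4). Define $\pi(V,\mathrm{red})$ by (F4), give the remaining mass to blue, and give mass $1$ to the empty pattern when that is the only pattern.

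Suppose $n\ge2$. Call $V$ \emph{alive} if the empty pattern is allowed in $A|\emptyset$. This is absolute and uniformly definable. If $V$ is not alive, no pattern is allowed, by (K2), and we put $\pi=0$. Choose $k\ge1$ such that membership in $\cK^-$ is unaffected when $\tau$ is replaced by $\min(\tau,k)$; this is possible by (K1).

\emph{Tables.} Let $V_0$ be alive in some member of $\cK^-$. Let $c$ enumerate $C(V_0)$, and let $F$ be the blank configuration on $\gen{V_0c}$. By (K5) there is an $(\ell-1)$-rule from $F$ to $F[V_0,\emptyset]$. Extensions of a coloring of $F$ correspond to patterns for $V_0$, so the rule gives distributions on patterns.

Let $H_0$ be the finite set consisting of the heights of the entries of $c$ and the constant heights of $V_0$. An \emph{input} is a marking of $F$ that is bounded by $k$ and vanishes outside $H_0$, together with an $(\ell-1)$-valid coloring of $F$. The \emph{table} $t$ lists the distributions that the rule assigns to the finitely many inputs.

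Any marking of $F$ with an $(\ell-1)$-valid coloring yields an input, by truncating at $k$ and erasing outside $H_0$. The support of the corresponding entry of $t$ is the set of allowed patterns. This follows from the choice of $k$, from (R2) applied to $H_0$, and from (R1).

\emph{Using a table elsewhere.} Let $V\in A\in\cK^-$ and let $z$ be a tuple of points of the same length as $c$. Say that $t$ \emph{fits} $(V,z)$ if:
\begin{itemize}
\item $V$ has constant heights at the same indices as $V_0$, and the equalities among these heights and the heights of $z$ are the same as for $(V_0,c)$;
\item the truncated marks on these heights and the colors of $z$ form an input, and the support of its entry is the set of allowed patterns for $V$ in $A$.
\end{itemize}
This condition is first-order, by Lemma~\ref{lem:allowed}.

Let $\Sigma(V,z)$ consist of the quantifier-free ring type of $(V_0,c)$, the formula saying that $z$ is a tuple of points, and, for each intrinsic formula, the formula saying that all its witnesses over $V$ are contained in $z$. If $(V,z)$ realizes $\Sigma$ in $A\in\cK^-$, then $z$ enumerates $C(V)$. So $\gen{Vz}\le A$, and its blank version is isomorphic to $F$. By (K2) and Lemma~\ref{lem:allowed}, $t$ fits $(V,z)$.

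By compactness, some finite conjunction $\psi(V,z)$ from $\Sigma$ already implies that $t$ fits. We may assume that $\psi$ makes $z$ a witness over $V$ for an intrinsic formula. The formula $\psi$ is absolute and mentions neither marks nor colors.

\emph{Averaging.} Every alive variety satisfies $\exists z\,\psi(V,z)$ for one of the formulas $\psi$ just constructed. By compactness, finitely many pairs $(\psi_j,t_j)$ suffice. For an alive $V$, consider all triples $(j,\sigma,z)$ with $\sigma\in\Sym(n)$ and $\psi_j(\sigma V,z)$. They form a nonempty set of bounded size, which is unchanged by erasures and by passing to strong substructures containing $V$.

For each triple, $t_j$ gives a distribution on the patterns for $\sigma V$. Transport it to $V$ by $\sigma^{-1}$, and let $\pi(V,\cdot)$ be the average over all triples. Then $\pi$ has finitely many values and satisfies (F1). Each distribution in the average has the allowed patterns as its support, which gives (F2). Each commutes with erasure by (R2), which gives (F3).
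\end{proof}

\subsection{Quotas}
By (K1), (K2) and Observation~\ref{obs:eta}(1), we can fix $0<\eta\le\eta_{\ell-1}$ such that
\begin{equation}\label{eq:eta}
\begin{gathered}
\text{if $A\le_\eta B\in\cK^-$, then $A\in\cK^-$, and goodness and $\pi$}\\
\text{agree in $A$ and $B$ for arguments in $A$.}
\end{gathered}
\end{equation}

The next lemma says that a solution which is generic over all small sets of other points behaves like a generic one.

\begin{lem}\label{lem:removal}
There is $h\ge1$ with the following property. Let $B$ be a configuration and let $F\subseteq B$ be a field containing all marked elements. Let $e$ be a solution of $V\in F$, with pattern $\eps$, that is generic in $V$ over $\gen{FX}$ for every $X\subseteq\Gamma_B\setminus e$ with $|X|\le h$. Let $B'$ be obtained from $B$ by deleting the entries of $e$ from $\Gamma_B$. Then:
\begin{enumerate}
\item $B\in\cK^-$ if and only if $B'\in\cK^-$ and $\eps$ is allowed for $V$ in $B'$.
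\item If $B\in\cK^-$, then $e$ is good. Moreover, if $V'$ has more than $m+n!$ solutions in $B$, then $\pi(V',\cdot)$ is the same in $B$ and $B'$, and the good solutions of $V'$ in $B$ are its good solutions in $B'$ together with the tuples $\sigma e$ such that $\sigma V=V'$.
\end{enumerate}
\end{lem}

\begin{proof}
The conclusion is a first-order property of $(B,V,e)$. If it fails for every $h$, an ultraproduct of counterexamples gives a counterexample in which $e$ is generic in $V$ over the field $A:=\gen{F\,\Gamma_{B'}}$. Here $A$ is strong in both $B$ and $B'$, it has the same points as $B'$, and $A[V,\eps]\subseteq B$ has the same points as $B$. So (1) follows from (K2), (K3) and Lemma~\ref{lem:allowed}.

For (2), $e$ is good since $C(V)\subseteq\Gamma_A$. At most $n!$ solutions of $V'$ are contained in $e$, so more than $m$ meet $\Gamma_A$, and $V'\in A$ by Lemma~\ref{lem:bounds}(3). Now use absoluteness and Observation~\ref{obs:ext}(1). So the conclusion holds after all.
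\end{proof}

We now choose the remaining constants. Note that $\pi$, $\eta$ and $h$ are already fixed. Let
\[
\lambda:=\frac1{(h+1)n+1},\qquad \theta:=\frac{\eta\lambda}{23}.
\]
Choose an integer $\beta\ge2m+\ell^\ell$ so large that, among at least $(\beta-m)/n!$ independent events each of probability at least $\theta^n$, more than $m$ occur with probability at least $1-\theta$. Note that $\beta\ge m+n!$. Choose a positive integer $\mu=\mu_\ell$ such that every nonzero value of $\mu\pi$ is a multiple of $n!$ and is at least $\beta$.

\begin{defn}
The \emph{quota} of $(V,\eps)$ is $q(V,\eps):=\mu\,\pi(V,\eps)$. We write $\#(V,\eps)$ for the number of good solutions of $V$ with pattern $\eps$. The class $\cK_\ell$ consists of those $A\in\cK^-$ in which
\[
\#(V,\eps)\le q(V,\eps)
\]
for all $V\in A$ of level $\ell$ and all patterns $\eps$. We call $V$ \emph{crowded} if it has more than $\beta$ solutions.
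\end{defn}

\begin{obs}\label{obs:quota}
Let $A\in\cK^-$.
\begin{enumerate}
\item Only a crowded variety can exceed one of its quotas.
\item Both $\#$ and $q$ are constant on $\Sym(n)$-orbits. Let $g$ be the order of the stabilizer of $(V,\eps)$. If $\#(V,\eps)<q(V,\eps)$, then $\#(V,\eps)+g\le q(V,\eps)$.
\end{enumerate}
\end{obs}

\begin{proof}
A good solution has an allowed pattern, and the quota of that pattern is at least $\beta$. This gives (1). For (2), the stabilizer acts freely on the good solutions with pattern $\eps$, so both $\#(V,\eps)$ and $q(V,\eps)$ are multiples of $g$.
\end{proof}

\begin{lem}\label{lem:violation}
Let $B\in\cK_\ell$, let $V\in B$ be primitive of any level, and suppose that $B[V,\eps]\in\cK^-$. Suppose that a variety $V'$ of level $\ell$, which is not a permutation of $V$, exceeds a quota in $B[V,\eps]$. Then $V$ has arity greater than $\ell$. Moreover, for every $A\le B$ containing $V$, the variety $V'$ lies in $A[V,\eps]$ and exceeds a quota there.
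\end{lem}

\begin{proof}
Let $e$ be the added solution. If $V'\in B$, it gains no solutions, by Observation~\ref{obs:ext}(1), and its counts and quotas are unchanged. So $V'\notin B$, and at most $m$ of its solutions meet $\Gamma_B$. Since $V'$ is crowded, more than $m+\ell^\ell$ of its solutions are contained in $e$. As $n\le\ell$, this forces $|e|>\ell$. It also gives $V'\in\gen e$, by Lemma~\ref{lem:bounds}(2).

Put $A':=A[V,\eps]\le B[V,\eps]$. Suppose that a solution $f$ of $V'$ is not contained in $\Gamma_{A'}$. Then $f$ is generic in $V'$ over $A'$ and contained in $\Gamma_B$. Since $B$ and $A'$ are independent over $A$, the locus $V'$ of $f$ over $A'$ is defined over $A$. This contradicts $V'\notin B$. So all solutions of $V'$ lie in $A'$, and absoluteness finishes the proof.
\end{proof}

\begin{lem}\label{lem:K14}
The class $\cK_\ell$ satisfies \textup{(K1)--(K4)}. Moreover, if $A\le_\eta B\in\cK_\ell$, then $A\in\cK_\ell$.
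\end{lem}

\begin{proof}
(K1) is clear. If $A\le_\eta B\in\cK_\ell$, then by \eqref{eq:eta} we have $A\in\cK^-$, the quotas agree, and the counts can only be smaller in $A$. Under an erasure the counts add up, since goodness ignores marks and colors, and the quotas add up by (F3). This gives (K2) and the last assertion.

In (K3), a variety outside $A$ has at most $m$ solutions, so it is not crowded. A variety in $A$ has the same counts and quotas in $A$ and $B$.

In (K4), one direction follows from (K2) and Observation~\ref{obs:ext}(2). Suppose that $A[V,\eps]\in\cK_\ell$, or that $V$ has arity one. By induction $B[V,\eps]\in\cK^-$, and by Lemma~\ref{lem:violation} no quota of level $\ell$ is exceeded there.
\end{proof}

\subsection{Rules}
It remains to prove (K5). We show that either the last part of the extension involves no crowded variety, or some solution of a crowded variety can be removed and colored last.

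\begin{prop}\label{prop:rule}
Let $B\in\cK_\ell$ be blank with finitely many points, and let $A\le_\theta B$. Then there is an $\ell$-rule from $A$ to $B$.
\end{prop}

\begin{proof}
Let $Q:=\Gamma_B\setminus\Gamma_A$. We use induction on $r:=|Q|$. The case $r=0$ follows from (K3), so assume $r>0$.

Let $E$ be the set of points of $Q$ that occur in a solution of a crowded variety. Choose $W$ with $E\subseteq W\subseteq Q$ minimizing $\delta(W/A)+\eta|W|$.

\medskip\noindent\textbf{Case 1:} $W\ne Q$.

By Observation~\ref{obs:eta}(2), $B_1:=\gen{AW}\le_\eta B$ has points $\Gamma_A\cup W$. By Lemma~\ref{lem:K14}, $B_1\in\cK_\ell$. By the induction on $r$ there is an $\ell$-rule from $A$ to $B_1$. Since $\eta\le\eta_{\ell-1}$, there is an $(\ell-1)$-rule from $B_1$ to $B$. Their composition satisfies (R2).

For (R1), we check that an $(\ell-1)$-valid coloring of $B$ is $\ell$-valid if and only if its restriction to $B_1$ is. One direction is Lemma~\ref{lem:K14}. For the other, a variety that is crowded in $B$ has all its solutions in $B_1$. It therefore lies in $B_1$, and by \eqref{eq:eta} it has the same counts and quotas in $B_1$ as in $B$. The other varieties cannot exceed a quota.

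\medskip\noindent\textbf{Case 2:} $W=Q$.

\emph{Step 1: a small set determines most of $E$.} For each $x\in E$ fix a crowded variety $V_x$ and a solution $e_x$ of it containing $x$. Form a random set $X_0\subseteq E$ by including each point independently with probability $\theta$.

By Lemma~\ref{lem:bounds}(1), $V_x$ has at least $(\beta-m)/n!$ pairwise disjoint solutions, and they are contained in $\Gamma_A\cup E$. By the choice of $\beta$, with probability at least $1-\theta$ more than $m$ of them are contained in $\Gamma_A\cup X_0$. In that event $V_x\in\gen{AX_0}$, by Lemma~\ref{lem:bounds}(2). So the set
\[
X:=X_0\cup\{x\in E:V_x\notin\gen{AX_0}\}
\]
has expected size at most $2\theta r$. Fix an outcome with $|X|\le2\theta r$. Then $V_x\in\gen{AX}$ for all $x\in E\setminus X$.

\emph{Step 2: $Q\setminus E$ is small.} Starting from $X$, add the sets $e_x\setminus\Gamma_A$, for $x\in E\setminus X$, one at a time. This ends with $E$, and by \eqref{eq:sol} it never increases $\delta(\cdot/A)$. Hence
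\[
\delta(E/A)\le\delta(X/A)\le2|X|\le4\theta r .
\]
Put $Y:=Q\setminus E$. Since $W=Q$ and $A\le_\theta B$,
\[
\eta|Y|\le\delta(E/A)-\delta(Q/A)\le5\theta r .
\]
Thus $|X\cup Y|\le7\theta r/\eta$.

\emph{Step 3: a removable solution.} Choose $U$ with $X\cup Y\subseteq U\subseteq Q$ minimizing $\delta(U/A)+\lambda|U|$. Comparing with $X\cup Y$ gives
\[
-\theta r+\lambda|U|\le3|X\cup Y|\le21\theta r/\eta .
\]
So $|U|\le22\theta r/(\eta\lambda)<r$. By Observation~\ref{obs:eta}(2), $F:=\gen{AU}\le_\lambda B$ has points $\Gamma_A\cup U$.

Every $y\in Q\setminus U$ lies in $E\setminus X$, so $V_y\in F$. By Lemma~\ref{lem:generic}, the solutions $e_y$, for $y\in Q\setminus U$, are disjoint from $\Gamma_F$ and generic over $F$, and any two are disjoint or have the same entries. Fix one of them, $e=e_x$, and let $V:=V_x$.

Any $h$ points of $\Gamma_B\setminus e$ lie in $\Gamma_F\cup Z$, where $Z$ is a union of at most $h$ of the $e_y$ and is disjoint from $e$. We have $\delta(Z/F)\le0$. Since $|Z\cup e|<1/\lambda$, we also have $\delta(Z\cup e/F)\ge0$. Hence $\delta(e/FZ)\ge0$, that is, $e$ is generic in $V$ over $\gen{FZ}$. So Lemma~\ref{lem:removal} applies to $e$, for every marking of $A$ and every coloring of $B$.

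\emph{Step 4: coloring $e$ last.} Let $B'$ be $B$ with the entries of $e$ deleted. Fix a marking of $A$. The nonconstant heights of $e$ lie outside $F$, so a coloring of $B$ amounts to a coloring of $B'$ and a pattern $\eps$ for $e$. We claim that it is $\ell$-valid if and only if
\begin{equation}\label{eq:valid}
\text{the coloring of $B'$ is $\ell$-valid, and }\ \#^{B'}(V,\eps)<q^{B'}(V,\eps).
\end{equation}

By Lemma~\ref{lem:removal}(1) and (F2), either condition implies that both colored configurations are in $\cK^-$. A variety that is not crowded in $B$ respects its quotas in both. For the crowded ones, which include $V$, Lemma~\ref{lem:removal}(2) shows that the quotas agree in $B$ and $B'$. It also shows that the counts agree, except on the orbit of $(V,\eps)$, where they are larger in $B$ by the order of the stabilizer. The claim now follows from Observation~\ref{obs:quota}(2).

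Apply the claim to the zero marking. It shows that the blank configuration $B'$ is in $\cK_\ell$, that the quota of $V$ there is $\mu$, and that the number $\nu$ of good solutions of $V$ in $B'$ is less than $\mu$. As $A\le_\theta B'$, the induction on $r$ gives an $\ell$-rule from $A$ to $B'$. Color $B'$ by this rule, and then give $e$ the pattern $\eps$ with probability
\[
\frac{q^{B'}(V,\eps)-\#^{B'}(V,\eps)}{\mu-\nu}.
\]
These numbers are nonnegative, and they add up to $1$ by (F3) with $H=\emptyset$. Condition (R1) follows from \eqref{eq:valid}. Condition (R2) holds because counts and quotas both add up under erasure, while $\mu-\nu$ does not depend on marks or colors.
\end{proof}

This proves (K5) with $\eta_\ell:=\theta$, and completes the construction of the classes $\cK_\ell$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\cK:=\bigcap_\ell\cK_\ell$. A configuration $A\in\cK$ is \emph{full} if $\#(V,\eps)=q(V,\eps)$ for every primitive $V\in A$ and every pattern $\eps$. Full configurations form an elementary class. In a member of $\cK$ every primitive variety has finitely many solutions, since those that are not good lie in $C(V)$.

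\begin{lem}\label{lem:full}
\begin{enumerate}
\item Every erasure of a full configuration is full. Conversely, if $A|H$ is full for every finite $H$, then $A$ is full.
\item Every $A\in\cK$ has a full strong extension with no new marked elements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion follows from (K2) and (F3). For the converse, we show by induction on $\ell$ that $A\in\cK_\ell$, with equality in all quotas of level $\ell$. Let $V$ have level $\ell$ and let $H$ be its set of constant heights. Then $V$ has the same patterns and counts in $A$ and in $A|H$, and the same quotas by (F3).

(2) Suppose that $V$ has level $k$ and $\#(V,\eps)<q(V,\eps)$. Then $\eps$ is allowed, so $A[V,\eps]\in\cK_{k-1}$. We check by induction that $A[V,\eps]\in\cK_\ell$ for all $\ell\ge k$. As $V$ has arity at most $\ell$, Lemma~\ref{lem:violation} shows that only a permutation of $V$ could exceed a quota of level $\ell$. This is excluded by Observations~\ref{obs:ext}(1) and~\ref{obs:quota}(2). So $A[V,\eps]\in\cK$, and the new solution is good.

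By absoluteness and induction on $\ell$, the union of a strong chain in $\cK$ is in $\cK$, and quotas do not change along the chain. Iterating the extension above therefore yields a full configuration.
\end{proof}

Let $\tau\colon\Bbbk\to\N$ be a marking. Let $L_\tau$ be the ring language with constants for $\Bbbk$, a ternary predicate $\Gamma$, and a binary predicate $R_s$ for each marked $s$. Consider $L_\tau$-structures on fields in which $R_s\subseteq\Gamma_s$. Extend $\tau$ by $0$, and let $R_s$ specify the red points of height $s$.

Let $T_\tau$ say that the result is a full configuration. The set of marked elements need not be definable in $L_\tau$, but each erasure to a finite set is. So $T_\tau$ is a first-order theory, by Lemma~\ref{lem:full}(1). It is consistent by Lemma~\ref{lem:full}(2), applied to $\Bbbk$. Lemma~\ref{lem:full}(1) also gives:

\begin{cor}\label{cor:reduct}
For $S\subseteq\Bbbk$, the $L_{\tau|S}$-reduct of a model of $T_\tau$ is a model of $T_{\tau|S}$.
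\end{cor}

Let $K\models T_\tau$ and $A\le K$. An element $t\in K\setminus A$ is \emph{free} over $A$ if $\gen{At}\le K$ and $\gen{At}$ has the same points as $A$. This notion involves only the field structure and $\Gamma$.

\begin{lem}\label{lem:tower}
If $t\in K$ is not free over $A$, there is a chain $A=A_0\le\dots\le A_r\le K$ with $t\in A_r$, in which each $A_{i+1}$ has the form $A_i[V_i,\eps_i]$. In particular $t\in\acl(A)$.
\end{lem}

\begin{proof}
We may assume that $t\notin A$. Then there is a finite $X\subseteq\Gamma_K\setminus\Gamma_A$ with $\delta(X/At)<0$. Since $0\le\delta(X/A)\le\delta(X/At)+1$, we get $\delta(X/A)=0$ and $t\in\gen{AX}$.

Let $e$ enumerate a minimal nonempty subset of $X$ with $\delta(e/A)=0$. Its locus $V$ over $A$ is primitive, and $e$ is a solution of $V$. By Lemma~\ref{lem:generic}, $\gen{Ae}\le K$ has the form $A[V,\eps]$. Continue with $X\setminus e$ over $\gen{Ae}$. Each step is algebraic, because primitive varieties have finitely many solutions.
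\end{proof}

\begin{prop}\label{prop:bf}
Let $K,K'$ be $\omega$-saturated models of $T_\tau$. The $L_\tau$-isomorphisms between strong subfields of $K$ and $K'$ of finite transcendence degree form a nonempty back-and-forth system.
\end{prop}

\begin{proof}
The identity of $\Bbbk$ is such an isomorphism. Let $f\colon A\to A'$ be one, and let $t\in K$.

Suppose that $t$ is free over $A$. By saturation there is $t'\in K'\setminus\acl(A')$, and it is free over $A'$ by Lemma~\ref{lem:tower}. Extend $f$ to a field isomorphism $\gen{At}\to\gen{A't'}$.

Otherwise, by Lemma~\ref{lem:tower}, it suffices to extend $f$ to a strong subfield $\gen{Ae}=A[V,\eps]$. The solution $e$ is good, so
\[
\#^A(V,\eps)<\#^K(V,\eps)=q^K(V,\eps)=q^A(V,\eps).
\]
Since $K'$ is full and quotas are absolute, $f(V)$ has a solution $e'$ in $K'$ with pattern $\eps$ that is not contained in $\Gamma_{A'}$. By Lemma~\ref{lem:generic}, $\gen{A'e'}\le K'$ is a copy of $A'[f(V),\eps]$. So $f$ extends.
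\end{proof}

\begin{cor}\label{cor:sm}
The theory $T_\tau$ is complete and strongly minimal. If $K\models T_\tau$ is $\omega$-saturated and $A\le K$ has finite transcendence degree, then $\acl(A)$ is the set of elements that are not free over $A$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:bf}, $T_\tau$ is complete and all free elements have the same type over $A$. All other elements are algebraic over $A$, and some element is not. So the free elements realize the unique non-algebraic $1$-type over $A$. Every finite tuple is contained in such an $A$, and strong minimality follows.
\end{proof}

\begin{lem}\label{lem:curves}
Let $K\models T_\tau$ be $\omega$-saturated and $s\in K$. The projection of $\Gamma_s$ to the first coordinate is surjective with finite fibers. If $s$ is marked, both $R_s$ and $\Gamma_s\setminus R_s$ are infinite. If $s$ is not marked, $\Gamma_s$ is strongly minimal.
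\end{lem}

\begin{proof}
The line $\{(s,a,y):y\in K\}$ is primitive of arity one, so all its patterns are allowed and have positive quota. This gives the first two assertions.

Suppose that $s$ is not marked. Let $A\le K$ have finite transcendence degree and contain $s$, and let $(a,y)\in\Gamma_s$ be non-algebraic over $A$. Then $a\notin\acl(A)$, so $a$ is free over $A$. By Lemma~\ref{lem:generic}, the uncolored point $(s,a,y)$ is generic on its line over $\gen{Aa}$, and $\gen{Aay}$ is strong with just this one new point. By Proposition~\ref{prop:bf}, this determines $\tp(a,y/A)$. Hence $\Gamma_s$ is strongly minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\tau\colon\Bbbk\to\{1,2,\dots\}$ taking every value infinitely often. Let $N_\Bbbk$ be an $\omega$-saturated model of $T_\tau$, let $N_S$ be its $L_{\tau|S}$-reduct, and let $M:=N_\emptyset$. By Corollary~\ref{cor:reduct}, $N_S$ is an $\omega$-saturated model of $T_{\tau|S}$. So (1) follows from Corollary~\ref{cor:sm}.

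For (2), let $b$ be a finite tuple and $A:=\gen{bC(b)}$. An intrinsic formula has finitely many witnesses, so $A\subseteq\acl_M(b)$. By Corollary~\ref{cor:sm}, $\acl_{N_S}(b)=\acl_{N_S}(A)$ is the set of elements that are not free over $A$. This set does not depend on $S$.

For (3), let $s\in\Bbbk\setminus S$. By Lemma~\ref{lem:curves}, $\Gamma_s$ is strongly minimal in $N_S$, while $R_s$ is infinite and co-infinite in $\Gamma_s$. So $R_s$ is not definable in $N_S$.
\end{proof}

\section{Expansions and the definable multiplicity property}\label{sec:dmp}

We keep $\tau$ and the structures $N_S$ from the last proof. So far we have not used (F4). It makes the splittings of the curves $\Gamma_s$ numerically different for different values of $\tau(s)$, and this prevents any expansion from defining them uniformly.

\begin{proof}[Proof of Theorem~\ref{thm:dmp}]
(1) Let $s^*$ be non-algebraic in $N_S$. By Lemma~\ref{lem:curves}, $\Gamma_{s^*}$ is strongly minimal and $\Gamma_s$ is not, for $s\in S$. Every formula in $\tp(s^*)$ defines a cofinite set, which meets $S$. So the DMP fails.

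(2) Suppose that $N$ is a strongly minimal expansion of a model of $T_\tau$, with the DMP. Naming parameters preserves the DMP, so we may assume that $N$ is a $0$-expansion. We may also assume that $N$ is sufficiently saturated.

For $j\ge1$ and $t\in N$, let $E_{j,t}$ be the plane curve $y=x^j+t$. The curve $\{s\}\times E_{j,t}$ is primitive of arity one and degree $j$. Denote its level by $\ell(j)$; the numbers $\ell(j)$ are distinct. In particular $\Gamma_s\cap E_{j,t}$ is always finite.

Let $s^*$ be non-algebraic in $N$. The set $\Gamma_{s^*}$ is infinite and has a finite-to-one projection to the universe, so it has Morley rank $1$ in $N$. Write it as a disjoint union of strongly minimal sets $X_1(c^*),\dots,X_r(c^*)$, where $c^*$ is a tuple of parameters. By strong minimality there are integers $a_{ij}$ such that
\[
|X_i(c^*)\cap E_{j,t}|=a_{ij}\quad\text{for all but finitely many }t .
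\]
Fix a set $J$ of $2^r+1$ positive integers. By the DMP, there is a formula $\vartheta(s,c)\in\tp(s^*,c^*)$ which implies that:
\begin{itemize}
\item $\Gamma_s$ is the disjoint union of the sets $X_i(c)$, and each $X_i(c)$ is strongly minimal;
\item for $i\le r$ and $j\in J$, we have $|X_i(c)\cap E_{j,t}|=a_{ij}$ for all but finitely many $t$.
\end{itemize}
The formula $\exists c\,\vartheta(s,c)$ holds for all but finitely many $s$.

For $s\in\Bbbk$ and non-algebraic $t$, put $v(s):=(|R_s\cap E_{j,t}|)_{j\in J}$. This does not depend on $t$. If $\vartheta(s,c)$ holds, then $R_s$ differs by a finite set from $\bigcup_{i\in I}X_i(c)$ for some $I\subseteq\{1,\dots,r\}$. Each element of this finite set lies on only one curve $E_{j,t}$ for each $j$, so $v(s)=(\sum_{i\in I}a_{ij})_{j\in J}$. Thus, outside a finite subset of $\Bbbk$, the function $v$ takes at most $2^r$ values.

On the other hand, a non-algebraic $t$ is free over $\Bbbk$, by Lemma~\ref{lem:tower}. For $s\in\Bbbk$ and $V=\{s\}\times E_{j,t}$, the field $\gen V=\gen t$ is therefore strong and has no points. So $C(V)=\emptyset$, and every solution of $V$ is good. By fullness and (F4),
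\[
|R_s\cap E_{j,t}|=
\begin{cases}
\mu_{\ell(j)}/2&\text{if }\tau(s)\ge\ell(j),\\
\mu_{\ell(j)}/3&\text{otherwise.}
\end{cases}
\]
The $2^r+1$ values $\tau(s)=\ell(j)$, for $j\in J$, give distinct vectors $v(s)$, and each of them occurs for infinitely many $s$. This is a contradiction.
\end{proof}

For a theory $T$, taken with quantifier elimination, one says that \emph{generic automorphisms exist} if the theory of models of $T$ with a distinguished automorphism has a model companion.

\begin{fact}[\cite{HH07}]
Generic automorphisms exist for a strongly minimal theory if and only if it has the DMP.
\end{fact}

\begin{cor}
In every characteristic there is a strongly minimal field such that generic automorphisms exist neither for its theory nor for the theory of any of its strongly minimal expansions.
\end{cor}

A single predicate $R_s$ already answers the question in \cite{AFK24}, but our proof of Theorem~\ref{thm:dmp} uses infinitely many.

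\begin{question}
Is there a strongly minimal field in a finite language that does not have the DMP?
\end{question}

\begin{thebibliography}{FKM26}

\bibitem[AFK24]{AFK24}
E. Alouf, A. Fornasiero and I. Kaplan, \emph{Stable reducts of elementary extensions of Presburger arithmetic}, arXiv:2412.10336, 2024.

\bibitem[BH00]{BH00}
J. T. Baldwin and K. Holland, \emph{Constructing $\omega$-stable structures: rank 2 fields}, J. Symbolic Logic 65 (2000), 371--391.

\bibitem[CK90]{CK90}
C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.

\bibitem[Eva05]{Eva05}
D. M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. (2) 72 (2005), 351--363.

\bibitem[FKM26]{FKM26}
A. Fornasiero, E. Kaplan and A. Matthews, \emph{Geometric fields, ranks, and generic derivations}, arXiv:2605.22725, 2026.

\bibitem[Has07]{Has07}
A. Hasson, \emph{Interpreting structures of finite Morley rank in strongly minimal sets}, Ann. Pure Appl. Logic 145 (2007), 96--114.

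\bibitem[HH07]{HH07}
A. Hasson and E. Hrushovski, \emph{DMP in strongly minimal sets}, J. Symbolic Logic 72 (2007), 1019--1030.

\bibitem[HM13]{HM13}
A. Hasson and O. Mermelstein, \emph{On reducts of Hrushovski's construction -- the non-collapsed case}, arXiv:1305.2155, 2013.

\bibitem[HM17]{HM17}
A. Hasson and O. Mermelstein, \emph{Reducts of Hrushovski's constructions of a higher geometrical arity}, arXiv:1709.07209, 2017.

\bibitem[Hru92]{Hru92}
E. Hrushovski, \emph{Strongly minimal expansions of algebraically closed fields}, Israel J. Math. 79 (1992), 129--151.

\bibitem[Hru93]{Hru93}
E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem[Poi99]{Poi99}
B. Poizat, \emph{Le carr\'e de l'\'egalit\'e}, J. Symbolic Logic 64 (1999), 1339--1355.

\end{thebibliography}

\end{document}
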